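\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\title{Orthosystoles and convexity of the boundary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\osys}{osys}
\DeclareMathOperator{\okiss}{okiss}
\DeclareMathOperator{\teich}{Teich}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ms}{\mathcal{M}}
\newcommand{\OS}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the description, due to Bavard, Gendulphe and Basmajian--Fanoni, of the local and global maxima of the orthosystole among hyperbolic surfaces of given total boundary length. It rests on one observation: the boundary length is a strictly convex function of the lengths of the arcs in a hexagon decomposition. The local and the global statements both follow by varying the length of one arc at a time.
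\end{abstract}

\maketitle

\section{Introduction}

On the moduli space of closed hyperbolic surfaces of a given genus, the maximum of the systole is in general unknown, and there can be many local maxima which are not global \cite{FR}. For surfaces with geodesic boundary, the corresponding problem about arcs has a complete solution.

Let \(S\) be a compact oriented surface of genus \(g\) with \(n\geq 1\) boundary components and \(\chi(S)<0\), and let \(X\) be a hyperbolic structure on \(S\) with geodesic boundary. An \emph{orthogeodesic} of \(X\) is a geodesic segment orthogonal to the boundary at both ends. The least length of an orthogeodesic is the \emph{orthosystole} \(\osys(X)\), and the number of orthogeodesics of this length is the \emph{orthokissing number} \(\okiss(X)\). We write \(\ms(S;L)\) for the space of such structures with total boundary length \(L\), up to orientation-preserving isometry.

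Bavard \cite{Bav05} found the maximum of \(\osys\) on \(\ms(S;L)\) and the surfaces attaining it. We reprove his result together with its extension to local maxima, which is the main theorem of Basmajian and Fanoni \cite[Theorem 1]{BF}.

\begin{thmintro}\label{thm:main}
Let \(L>0\). The following conditions on \(X\in\ms(S;L)\) are equivalent:
\begin{enumerate}
\item \(\osys:\ms(S;L)\to\R\) has a global maximum at \(X\);
\item \(\osys:\ms(S;L)\to\R\) has a local maximum at \(X\);
\item \(\okiss(X)=6g-6+3n\);
\item \(\displaystyle\osys(X)=f(L):=2\sinh^{-1}\left(\frac{1}{2\sinh\left(\frac{L}{24g-24+12n}\right)}\right)\).
\end{enumerate}
Such surfaces exist. If \(n=1\), they are in bijection with the isomorphism classes of one-vertex triangulations of the closed oriented surface of genus \(g\), and
\[\sum_{X\text{ a maximum}}\frac{1}{|\Aut(X)|}=\frac{2(6g-5)!}{12^g\,g!\,(3g-3)!},\]
where \(\Aut(X)\) is the group of orientation-preserving isometries of \(X\).
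\end{thmintro}

The last assertion contains a necessary correction. In \cite{BF} the right-hand side is given as the number of maxima, without weights, but it equals \(1/6\) for \(g=1\) and \(35/6\) for \(g=2\). As in \cite{BF}, the count comes from the enumeration of triangulations by Bacher and Vdovina \cite{BV}, which also provides the unweighted numbers \(1,9,1726,\dots\)

Let us recall the earlier proofs. Bavard obtains the equivalence of (1), (3) and (4) by studying the cut locus of the boundary. Local maxima were characterized, in a more general setting, by Gendulphe \cite{Gen}. He combines Bavard's geometric Vorono\"i theory \cite{Bav97} with the positivity of the Hessians of length functions in shearing coordinates. Basmajian and Fanoni complete the shortest orthogeodesics to a hexagon decomposition and deform the lengths of its arcs. They control the zeros of a partial derivative of the boundary length through a cubic equation, and then apply the implicit function theorem in two separate cases. (DeBlois \cite{DeB} had used deformations of a similar kind for the maximal injectivity radius.) To pass from local to global maxima, both \cite{Gen} and \cite{BF} need to know beforehand that the supremum is attained. This takes an additional argument, since the superlevel sets of \(\osys\) need not be compact \cite[Lemma 6.3]{BF}.

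We use the same coordinates as \cite{BF}, but we fix the orthosystole and let the boundary length vary. The new ingredient is that in these coordinates \emph{the boundary length is strictly convex}, as one can read off from the cosine law. So if an arc of the decomposition is not of minimal length, either stretching it or shrinking it makes the boundary longer, and we can continue until a new shortest orthogeodesic appears. The beginning of this path shows that (2) implies (3), and finitely many such paths give Bavard's theorem. We need no Vorono\"i theory, cut locus, implicit function theorem or compactness argument in moduli space. The strategy of moving along a line until a new minimal vector appears is borrowed from the classical theory of perfect quadratic forms (\cite{KZ}, \cite{Vor}), where concavity of the logarithm of the determinant plays the role of our convexity.

Sections \ref{sec:prereq} and \ref{sec:hex} establish convexity, first for a hexagon and then for a surface. Section \ref{sec:basic} proves three known facts about shortest orthogeodesics, and Section \ref{sec:main} proves Theorem \ref{thm:main}.

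\section{Prerequisites}\label{sec:prereq}

Throughout, \(N=6g-6+3n\). Let \(\teich(S)\) be the Teichm\"uller space of \(S\), with no constraint on the boundary lengths, and let \(\teich(S;L)\) be the subset on which the total boundary length \(\ell(\partial X)\) equals \(L\).

By an \emph{arc} we mean a homotopy class of essential unoriented paths, not necessarily simple, with endpoints free to move on \(\partial S\). On \(X\in\teich(S)\), an arc \(\gamma\) contains a unique orthogeodesic, which is its shortest representative; we call its length \(\ell_\gamma(X)\). The universal cover of \(X\) is a convex subset of the hyperbolic plane bounded by geodesic lines, and the lifts of the orthogeodesics are the common perpendiculars of pairs of these lines. The arcs of minimal length are also called orthosystoles, and \(\OS(X)\) denotes the set of them.

We use two standard facts (see \cite{Bus} for background). First, \(X\) has only finitely many arcs of length below any given bound. Second, given \(K>1\), every \(Y\in\teich(S)\) close enough to \(X\) is the image of \(X\) under a \(K\)-bi-Lipschitz homeomorphism respecting the markings, so that
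\begin{equation}\label{eq:lip}
K^{-1}\ell_\gamma(X)\leq\ell_\gamma(Y)\leq K\ell_\gamma(X)\quad\text{for every arc }\gamma.
\end{equation}
In particular each \(\ell_\gamma\) is continuous.

The next lemma contains all the trigonometry in the paper.

\begin{lemma}\label{lem:hexagon}
In the right-angled hexagon with alternate sides of lengths \(a,b,c\), let \(\alpha(a,b,c)\) be the length of the side opposite to \(a\). Then:
\begin{enumerate}
\item \(\alpha\) is smooth and strictly convex on \(\R_{>0}^3\);
\item \(\alpha(a+t,b+t,c+t)\to0\) as \(t\to\infty\);
\item \(2\sinh(a/2)\sinh(\alpha(a,a,a)/2)=1\).
\end{enumerate}
\end{lemma}

\begin{proof}
The cosine law \(\cosh\alpha\,\sinh b\,\sinh c=\cosh a+\cosh b\cosh c\) (see \cite[Chapter 2]{Bus}) gives the classical half-side formula
\begin{equation}\label{eq:half}
\sinh^2\frac{\alpha}{2}=\frac{\cosh a+\cosh(b-c)}{2\sinh b\,\sinh c}
=\frac{\cosh\frac{a+b-c}{2}\,\cosh\frac{a-b+c}{2}}{\sinh b\,\sinh c}.
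\end{equation}
The functions \(\log\cosh\) on \(\R\) and \(-\log\sinh\) on \(\R_{>0}\) are strictly convex, since \(\tanh\) and \(-\coth\) are strictly increasing there. As the four linear forms on the right of \eqref{eq:half} determine \((a,b,c)\), the function \(u=\log\sinh^2(\alpha/2)\) is strictly convex in \((a,b,c)\). Moreover \(\alpha=2\sinh^{-1}(e^{u/2})\) is a strictly increasing convex function of \(u\), because its derivative \((1+e^{-u})^{-1/2}\) is positive and increasing. This proves (1).

If we add \(t\) to \(a,b,c\), the last numerator in \eqref{eq:half} grows like \(e^t\) and the denominator like \(e^{2t}\), which proves (2). Setting \(a=b=c\) gives (3).
\end{proof}

\section{Hexagon decompositions and convexity}\label{sec:hex}

Every family of distinct, pairwise disjoint simple arcs is contained in a maximal one, called a \emph{hexagon decomposition}. A hexagon decomposition has \(N\) arcs. Their orthogeodesics cut any \(X\in\teich(S)\) into right-angled hexagons, and cut \(\partial X\) into \(2N\) segments. Three alternate sides of a right-angled hexagon can be prescribed freely and determine the hexagon, which leads to the usual coordinates:

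\begin{thm}[Ushijima \cite{Ush}]
For every hexagon decomposition \(H=\{\gamma_1,\dots,\gamma_N\}\), the map \(\varphi_H=(\ell_{\gamma_1},\dots,\ell_{\gamma_N})\) is a homeomorphism from \(\teich(S)\) onto \(\R_{>0}^N\).
\end{thm}

Let \(F_H(x)\) be the total boundary length of \(\varphi_H^{-1}(x)\), and set \(\one=(1,\dots,1)\in\R^N\).

\begin{lemma}\label{lem:convex}
For every hexagon decomposition \(H\):
\begin{enumerate}
\item \(F_H\) is smooth and strictly convex on \(\R_{>0}^N\);
\item \(F_H(x+t\one)<F_H(x)\) for all \(x\) and all \(t>0\);
\item \(F_H(r\one)=L\) if and only if \(r=f(L)\).
\end{enumerate}
\end{lemma}

\begin{proof}
The function \(F_H\) is a sum of \(2N\) terms \(\alpha(x_i,x_j,x_k)\), one for each boundary segment. Indices may repeat within a term, and every index occurs in some term. We apply the three parts of Lemma \ref{lem:hexagon} in turn. Along a line segment in \(\R_{>0}^N\) all terms are convex, and those involving a nonconstant coordinate are strictly convex; this is (1). The function \(t\mapsto F_H(x+t\one)\) is convex, positive and tends to zero, so it is strictly decreasing; this is (2). Finally, \(F_H(r\one)=L\) means \(\alpha(r,r,r)=\frac{L}{2N}\), that is, \(2\sinh\frac r2\,\sinh\frac{L}{4N}=1\); this is (3).
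\end{proof}

\section{Orthosystoles: basic properties}\label{sec:basic}

The facts in this section are known: the area bound is standard, and for the others compare \cite[Lemmas 4.2--4.4]{BF}. We include their proofs, which follow the usual lines.

\begin{lemma}\label{lem:disjoint}
Let \(X\in\teich(S)\) and \(r=\osys(X)\).
\begin{enumerate}
\item \(\OS(X)\) is contained in a hexagon decomposition. In particular \(\okiss(X)\leq N\).
\item \(\ell(\partial X)\sinh(r/2)\leq 2\pi|\chi(S)|\).
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct boundary lines of the universal cover are at distance at least \(r\). Suppose that two distinct lifts of orthosystoles meet at a point \(p\). Each contains a perpendicular of length at most \(r/2\) from \(p\) to a boundary line. These two lines differ, as only one geodesic through \(p\) is orthogonal to a given line. They are joined by a path of length at most \(r\) with a corner at \(p\), so their distance is less than \(r\), a contradiction. Thus orthosystoles are simple and disjoint, which gives (1).

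The points of the cover at distance less than \(r/2\) from the boundary form disjoint strips, one along each boundary line. These project to disjoint embedded collars of total area \(\ell(\partial X)\sinh(r/2)\). Since \(X\) has area \(2\pi|\chi(S)|\), we get (2).
\end{proof}

\begin{lemma}\label{lem:nearby}
If \(Y\in\teich(S)\) is close enough to \(X\), then \(\OS(Y)\subseteq\OS(X)\).
\end{lemma}

\begin{proof}
Let \(r=\osys(X)\), and choose \(K>1\) such that all arcs outside \(\OS(X)\) are longer than \(K^2r\) on \(X\). When \eqref{eq:lip} holds, they are longer than \(Kr\) on \(Y\), whereas the arcs of \(\OS(X)\) have length at most \(Kr\).
\end{proof}

\begin{lemma}\label{lem:equal}
If all arcs of a hexagon decomposition \(H\) have the same length \(r\) on \(X\), then \(\OS(X)=H\).
\end{lemma}

\begin{proof}
An orthogeodesic \(\gamma\notin H\) starts in the interior of a boundary side \(\sigma\) of a hexagon. Its first segment in this hexagon misses the two sides adjacent to \(\sigma\), since they too are orthogonal to \(\sigma\). It cannot end on another boundary side, by uniqueness of common perpendiculars. So it ends on the side opposite to \(\sigma\), along which we can reach a boundary side \(\sigma'\neq\sigma\) within distance \(r/2\). The resulting path from \(\sigma\) to \(\sigma'\) is longer than their common perpendicular, which has length \(r\). Hence \(\gamma\) travels more than \(r/2\) before it first crosses \(H\). The same is true after its last crossing, so \(\ell_\gamma(X)>r\).
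\end{proof}

\section{Maxima for fixed total boundary length}\label{sec:main}

Both the global and the local part of Theorem \ref{thm:main} come from the following deformation.

\begin{prop}\label{prop:path}
Let \(X\in\teich(S)\) with \(\okiss(X)<N\). There is a path \((X_t)_{0\leq t\leq\tau}\) in \(\teich(S)\), with \(X_0=X\), such that \(\osys(X_t)\) is constant, \(\ell(\partial X_t)\) is strictly increasing, and \(\okiss(X_\tau)>\okiss(X)\).
\end{prop}

\begin{proof}
Let \(r=\osys(X)\). Choose a hexagon decomposition \(H\supseteq\OS(X)\) and an arc \(\beta\in H\smallsetminus\OS(X)\). Define \(X_t\) by changing the length of \(\beta\) to \(\ell_\beta(X)\pm t\) and keeping the other coordinates fixed, for \(t\) in the maximal interval \([0,T)\) on which this length is positive. Choose the sign so that \(\ell(\partial X_t)\) has nonnegative derivative at \(t=0\). By strict convexity (Lemma \ref{lem:convex}), \(\ell(\partial X_t)\) is then strictly increasing on all of \([0,T)\).

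Let \(I\) be the set of \(t\in[0,T)\) with \(\OS(X_t)\subseteq\OS(X)\). It contains \(0\), and it is open in \([0,T)\) by Lemma \ref{lem:nearby}. The arcs of \(\OS(X)\) have length \(r\) throughout, so \(\osys(X_t)=r\) for \(t\in I\). It follows that \(I\neq[0,T)\). Indeed, if \(\beta\) shrinks, its length eventually drops below \(r\). If \(\beta\) grows, then \(\ell(\partial X_t)\) is convex and strictly increasing on \([0,\infty)\), hence unbounded, while on \(I\) it is bounded by Lemma \ref{lem:disjoint}(2).

Let \(\tau>0\) be the first time not in \(I\). By continuity every arc has length at least \(r\) on \(X_\tau\), so \(\osys(X_\tau)=r\) and \(\OS(X_\tau)\supseteq\OS(X)\). This inclusion is strict because \(\tau\notin I\).
\end{proof}

Repeating the deformation gives Bavard's theorem.

\begin{cor}\label{cor:global}
Every \(X\in\teich(S;L)\) satisfies \(\osys(X)\leq f(L)\), with equality if and only if \(\okiss(X)=N\). Equality holds for some \(X\).
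\end{cor}

\begin{proof}
If \(\okiss(X)=N\), then \(\OS(X)\) is a hexagon decomposition, and \(\osys(X)=f(L)\) by Lemma \ref{lem:convex}(3). Otherwise, fewer than \(N\) applications of Proposition \ref{prop:path} lead to a surface \(Y\) with \(\okiss(Y)=N\), the same orthosystole as \(X\), and \(\ell(\partial Y)>L\). Since \(f\) is strictly decreasing,
\[\osys(X)=\osys(Y)=f(\ell(\partial Y))<f(L).\]
Finally, for any hexagon decomposition \(H\), the surface \(\varphi_H^{-1}(f(L)\one)\) has boundary length \(L\) by Lemma \ref{lem:convex}(3) and orthosystole \(f(L)\) by Lemma \ref{lem:equal}.
\end{proof}

For local maxima, we follow the deformation for a short time and then restore the boundary length by adding a constant to all coordinates.

\begin{proof}[Proof of the equivalences in Theorem \ref{thm:main}]
Conditions (1), (3) and (4) are equivalent by Corollary \ref{cor:global}, and (1) implies (2). A local maximum in \(\ms(S;L)\) lifts to one in \(\teich(S;L)\). So it remains to show that a surface \(X\in\teich(S;L)\) with \(\okiss(X)<N\) is not a local maximum.

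Identify \(\teich(S)\) with \(\R_{>0}^N\) using a hexagon decomposition \(H\supseteq\OS(X)\), and let \(U\) be an arbitrarily small open ball around \(x=\varphi_H(X)\). By Lemma \ref{lem:nearby}, the orthosystole of a point of \(U\) is its smallest coordinate. Fix \(\varepsilon>0\) with \(x+\varepsilon\one\in U\); then \(F_H(x+\varepsilon\one)<L\) by Lemma \ref{lem:convex}(2). Let \(y=\varphi_H(X_t)\), with \(X_t\) as in Proposition \ref{prop:path}. For small \(t>0\), both \(y\) and \(y+\varepsilon\one\) lie in \(U\), and
\[F_H(y+\varepsilon\one)<L<F_H(y).\]
Hence \(F_H(y+s\one)=L\) for some \(s\in(0,\varepsilon)\). The point \(y+s\one\) lies in \(U\cap\teich(S;L)\), and its orthosystole is \(\osys(X_t)+s=\osys(X)+s>\osys(X)\).
\end{proof}

We finish with the count for \(n=1\). A \emph{one-vertex triangulation} of a closed oriented surface is an embedded graph with a single vertex whose faces are triangles. An isomorphism between two of them is a bijection of oriented edges induced by an orientation-preserving homeomorphism. The following formula can also be derived from earlier work of Walsh and Lehman \cite{WL}.

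\begin{thm}[Bacher--Vdovina {\cite[Theorem 1.1(ii)]{BV}}]\label{thm:BV}
For \(g\geq1\), the sum of \(1/|\Aut(\Delta)|\) over the isomorphism classes of one-vertex triangulations \(\Delta\) of genus \(g\) equals
\[\frac{2(6g-5)!}{12^g\,g!\,(3g-3)!}.\]
\end{thm}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let \(n=1\), and let \(P\) be the right-angled hexagon with three alternate sides of length \(f(L)\). By Corollary \ref{cor:global} and Lemma \ref{lem:equal}, the maxima are exactly the surfaces glued from copies of \(P\) according to a hexagon decomposition of \(S\), and the glued sides are their orthosystoles. Collapsing the boundary to a point turns such a decomposition into a one-vertex triangulation. Every one-vertex triangulation arises in this way, as we see by removing a small disk around its vertex.

An orientation-preserving isometry between two maxima preserves orthosystoles, so it induces an isomorphism of the triangulations. Conversely, since \(P\) has a rotational symmetry of order three, every isomorphism is induced by exactly one orientation-preserving isometry, defined hexagon by hexagon. So maxima in \(\ms(S;L)\) correspond bijectively to isomorphism classes of one-vertex triangulations, with the same automorphism groups, and Theorem \ref{thm:BV} gives the formula.
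\end{proof}

By the same bijection, the unweighted number of maxima is the integer \(M_1^g\) computed in \cite[Theorem 1.2]{BV}.

\end{document}
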